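\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{classification}[theorem]{Classification}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Cubics that take every value modulo squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Take a prime power $q\equiv3\bmod4$ and any non-zero $d\in\F_q(t)$.
We will show that
$$
  d\,y^2=x^3+(t^2+1)x
$$
has infinitely many solutions in $\F_q(t)$. For $d=\pm2$ one can find a
solution by hand, with $x=\pm t^2/2$, but there is no formula in terms of $d$:
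as an elliptic curve over $\F_q(t)(d)$, the equation has rank 0. Nevertheless
{\em each\/} of its smooth rational fibres has odd rank. No conjecture is
assumed.

That an elliptic curve might have only twists of positive rank was pointed out
by T.~and V.~Dokchitser \cite{DD}, who trace the observation to Rohrlich and
Waldspurger. They call a curve {\em lawful\/} when its quadratic twists all
share one root number, {\em good\/} when that sign is $+1$, and {\em evil\/}
when it is $-1$. From their examples over number fields they draw two
predictions. For a lawful evil curve $y^2=f(x)$ over $K$, the cubic $f$ should
represent every class in $K^*/K^{*2}$. A lawful good curve should have even
rank over all finite extensions of $K$, even if it has no complex
multiplication. They ask for an unconditional example of such a cubic over
some field $K$.

As far as we know, none has been given over any global field.%
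\footnote{The work of Smith \cite{Smi} and the announced proof of Goldfeld's
conjecture over $\Q$ \cite{OA} concern almost all twists. For other families
in which the rank of every fibre should exceed the generic rank, assuming the
parity conjecture, see Cassels--Schinzel \cite{CS} and
Conrad--Conrad--Helfgott \cite{CCH}.}
Here we find all the elliptic curves whose twists all have positive rank, over
all infinite finitely generated fields of characteristic not 2 other than
number fields. The number field case, which is the one considered in
\cite{DD}, remains open: our points come from Tate's theorem on homomorphisms
of abelian varieties over finite fields, and we have no substitute for it
there.

\begin{theorem}\label{evil}
Let $K$ be an infinite finitely generated field of characteristic $p\ne2$
which is not a number field. For an elliptic curve $E/K$ the following are
equivalent:
\begin{enumerate}
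\item every quadratic twist of $E$ has positive rank,
\item all but finitely many quadratic twists of $E$ have positive rank,
\item $\rk E/F\equiv[F:K]\bmod2$ for every finite extension $F/K$,
\item $K$ is a global function field and $E$ is lawful evil,
\item $K$ is a global function field with constant field $\F_q$,
$q\equiv3\bmod4$, and $E$ has an equation $y^2=x^3+ax+b$, with $b=0$ unless
$p=3$, such that
\begin{itemize}
\item the places where $a$ has odd valuation all have even degree, and the sum
of their degrees is $2\bmod4$, and
\item the cubic does not have Galois group $S_3$ over any completion of $K$
(this is automatic if $b=0$).
\end{itemize}
\end{enumerate}
In particular, such a curve exists if and only if $K$ is a global function
field in which $-1$ is not a square.
\end{theorem}

\noindent
By (3), these curves gain rank in every extension of even degree. The second
prediction also holds over function fields, together with its converse.

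\begin{theorem}\label{good}
For an elliptic curve $E$ over a global function field $K$ of odd
characteristic the following are equivalent:
\begin{enumerate}
\item $E$ has even rank over every finite extension of $K$,
\item every quadratic twist of $E$ has even rank,
\item $E$ is lawful good.
\end{enumerate}
\end{theorem}

\noindent
For instance, when $q\equiv3\bmod4$ the curve $y^2=x^3+(t^4+1)x$ has even rank
over every finite extension of $K=\F_q(t)$, although $\End_KE=\Z$.%
\footnote{A $K$-endomorphism commutes with the geometric monodromy
$\langle i\rangle$, so it lies in $\Z[i]$, and $i$ is not defined over $K$.
Over $\bar K$ this curve is supersingular. In characteristic $p$ every lawful
curve has constant $j$-invariant, so extra endomorphisms over $\bar K$ are
unavoidable.}

Both theorems are proved by classifying the lawful curves and then producing
twists of small rank for all the others. At the end we turn to a second
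source of points, wild ramification, which works even over $\bar\F_p$. It
shows for example that $x^3+tx+t$ takes every value in $\bar\F_3(t)$ modulo
squares.

We write $E_d$ or $E_\chi$ for the twist of $E$ by $d$ or by a character
$\chi$ with $\chi^2=1$; the trivial twist is always included. For an abelian
variety $A$ over a global function field $K$ we use the following facts.
\begin{itemize}
\item[(A)] $L(A/K,s)$ satisfies the Riemann hypothesis, and a functional
equation whose sign is the product $w(A/K)$ of the local root numbers
\cite{DelC,DelW}. For a non-constant elliptic curve it is a polynomial in
$q^{-s}$ of degree $4g-4+\deg(\text{conductor})$, where $g$ is the genus of
$K$.
\item[(B)] $\rk A/K\le\ord_{s=1}L(A/K,s)$ \cite{TatB}, with equality if $A$
becomes constant over a finite separable extension $F/K$.%
\footnote{For constant $A$ the equality follows from Tate's theorem
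\cite{TatE}, see \cite{Mil}. In general, the Weil restriction of $A/F$ is
isogenous to $A\times B$ for some $B$. The inequality holds for both factors
and is an equality for their product. The idea of extracting points from zeros
forced on such $L$-functions goes back to Tate and Shafarevich \cite{TS}; see
also \cite{UlmL}.}
\item[(C)] An elliptic curve with $\ord_{s=1}L(E/K,s)=1$ has rank 1
\cite{Qiu}. This is needed only for $(2)\Rightarrow(3)$ in Theorem~\ref{good}.
\end{itemize}

\subsubsection*{Classification}

We begin with the counterpart of \cite{DD} Thm.~2 in odd characteristic,
supplemented by a formula for the sign. For the formal properties of local
root numbers see \cite{TatN}.

\begin{theorem}\label{local}
Let $k$ be a local field of odd characteristic, with valuation $v$ and residue
field of order $Q$. For an elliptic curve $E/k$ the following are equivalent:
\begin{enumerate}
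\item $\epsilon(\eta)=w(E_\eta/k)\,\eta(-1)$ is the same for all characters
$\eta$ of $k^*$ with $\eta^2=1$,
\item the Galois action on $T_2E$ is abelian.
\end{enumerate}
When they hold, $E$ has potentially good reduction,
$w(E/k')=w(E/k)^{[k':k]}$ for all finite extensions $k'/k$, and
\begin{equation}\label{sign}
  w(E/k)=(-1)^{(Q-1)v(\Delta)/4}.
\end{equation}
Here $\Delta$ is the discriminant of any model, and the exponent is an
integer.
\end{theorem}

\begin{proof}
If $E$ has potentially multiplicative reduction, both conditions fail. The
action on the Tate module of a Tate curve is not abelian, and the split and
non-split multiplicative twists of $E$ have opposite root numbers although
they differ by an unramified character. So suppose the reduction is
potentially good. Let $V$ be the associated semisimple representation of the
Weil group, normalised to have determinant 1.

Assume (2). Then $V=\psi\oplus\psi^{-1}$, so $w(E_\eta/k)=\psi\eta(-1)$ and
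$w(E/k')=\psi(N_{k'/k}(-1))$. This gives (1) and the formula over $k'$.
Inertia acts on the good reduction of $E$ by automorphisms, and on its
invariant differential as it does on $\Delta^{\pm1/12}$. The automorphisms
that fix the differential have odd order. So the 2-part $e$ of the order of
$\psi$ on the units is the order of $v(\Delta)$ in $\Z/4\Z$. A character of
2-power order on the units factors through the residue field. Hence
$e\mid Q-1$ and $\psi(-1)=(-1)^{(Q-1)/e}$, which is \eqref{sign}.

Now assume that (2) fails, so that $V$ is irreducible. If its conductor
exponent $a(V)$ is odd, the unramified quadratic twist changes $\epsilon$.
Suppose it is even. As the residue characteristic is odd,
$V=\Ind_{k'/k}\psi$ for a quadratic extension $k'/k$, and $\det V=1$ says that
$\psi|_{k^*}$ is the quadratic character of $k'/k$.

We may take $k'/k$ unramified. Indeed, if it is ramified then $a(\psi)=a(V)-1$
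is odd. But $\psi$ is trivial on $1+\mathfrak m_k$, and
$1+\mathfrak m_{k'}^{2i}=(1+\mathfrak m_k^i)(1+\mathfrak m_{k'}^{2i+1})$ for
$i\ge1$. So $a(\psi)=1$ and $V$ is tame, and an irreducible tame
representation is induced from the unramified extension.

Write $k'=k(\sqrt u)$ with $u$ a unit, and let $\nu$ be the unramified
quadratic character of $k'^*$. The conjugate of $\psi$ is $\psi^{-1}$, so
$\psi^2\ne1$. As $\psi^2$ is trivial on $k^*$, it is ramified. Therefore
$\psi_\eta=\psi\cdot(\eta\circ N_{k'/k})$ has the same conductor as $\psi$ for
every $\eta$, and $w(E_\eta/k)/w(\psi_\eta\nu)$ is independent of $\eta$. The
character $\psi_\eta\nu$ is trivial on $k^*$. By the theorem of Fr\"ohlich and
Queyrut (\cite{FQ}, \cite{DelO} \S3), the root number of such a character,
with respect to an additive character composed with the trace, is its value at
$\sqrt u$. For ramified $\eta$ we get
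$$
  w(E_\eta/k)/w(E/k)=\eta(-u)=-\eta(-1),
$$
so (1) fails.
\end{proof}

\begin{classification}\label{class}
Let $K$ be a global function field with constant field $\F_q$, $q$ odd, and
let $E/K$ be an elliptic curve of discriminant $\Delta$. Write $\delta$ for
the sum of the degrees of the places at which $v(\Delta)$ is odd.
\begin{itemize}
\item $E$ is lawful if and only if every decomposition group acts on $T_2E$
through an abelian quotient. In that case $j(E)\in\F_q$, and
$w(E/F)=w(E/K)^{[F:K]}$ for every finite extension $F/K$.
\item A lawful curve is evil if $q\equiv3$ and $\delta\equiv2\bmod4$, and good
otherwise.
\item The lawful evil curves are precisely those in Theorem \ref{evil}(5).
\end{itemize}
\end{classification}

\begin{proof}
For a quadratic character $\chi$ we have $\prod_v\chi_v(-1)=1$, so
\begin{equation}\label{prod}
  w(E_\chi/K)=\prod\nolimits_v\epsilon_v(\chi_v).
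\end{equation}
The functions $\epsilon_v$ are constant at places of good reduction, and at
the remaining places the $\chi_v$ can be prescribed independently. So $E$ is
lawful if and only if every $\epsilon_v$ is constant. The first assertion now
follows from Theorem \ref{local}; note that $j(E)$ is constant because it has
no poles.

For the second, multiply the signs \eqref{sign}, with $Q=q^{\deg v}$, and use
the relation $\sum_vv(\Delta)\deg v=0$. If $q\equiv1\bmod4$, then
$\frac{Q-1}4\equiv\frac{q-1}4\deg v\bmod2$, and the product is $+1$. Suppose
$q\equiv3\bmod4$. Places of even degree have $8\mid Q-1$ and contribute $+1$.
At places of odd degree $Q-1\equiv2\bmod4$, so $v(\Delta)$ must be even and
the sign is $(-1)^{v(\Delta)/2}$. Finally,
$$
  \sum_{\deg v\text{ odd}}\frac{v(\Delta)}2\equiv
  \sum_{\deg v\text{ odd}}\frac{v(\Delta)}2\deg v
  =-\sum_{\deg v\text{ even}}v(\Delta)\frac{\deg v}2
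  \equiv\frac\delta2\mod2.
$$

If $E$ is lawful evil, then $\Delta$ has odd valuation somewhere, so the
constant $j-1728=c_6^2/\Delta$ is zero. Thus $E$ has an equation
$y^2=x^3+ax+b$ with $b=0$ unless $p=3$, and $\Delta=-64a^3$. We have just
proved the condition on $a$. The condition on the cubic holds because the
local action on $E[2]$ is abelian.

Conversely, let $E$ be as in Theorem \ref{evil}(5); it suffices to see that
every local action is abelian. This is so whenever $E/K_v$ has an automorphism
of order greater than 2. If the cubic has no root in $K_v$, then $p=3$ and its
discriminant $-a^3$ is a square, so $x\mapsto x+\sqrt{-a}$ is such an
automorphism. If it has a root, then $E/K_v$ is $y^2=x^3+ax$. When $\deg v$ is
even, this curve has an automorphism of order 4. When $\deg v$ is odd, $v(a)$
is even and it is a quadratic twist of a curve with good reduction.
\end{proof}

\subsubsection*{Twists of small rank}

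To see that there are no further examples we need a non-vanishing theorem.
Results of this kind are due to Ulmer \cite{UlmG} when the constant field may
be enlarged, and to Bui, Florea, Keating and Roditty-Gershon \cite{BFKR} and
Comeau-Lapointe \cite{CL} over $\F_q(t)$. As we must allow every $K$ and every
$E$, we give a proof. It follows the method of Goldfeld \cite{Gol} and
Heath-Brown \cite{HB}, with long character sums treated by duality as in
\cite{Rud}. For constant curves it uses a first moment of the type computed
in \cite{AK}.

\begin{proposition}\label{nonvan}
Let $E$ be an elliptic curve over a global function field $K$ of odd
characteristic. There are infinitely many quadratic characters $\chi$ with
$w(E_\chi/K)=w(E/K)$ and $\ord_{s=1}L(E_\chi/K,s)\le1$.
\end{proposition}

\begin{proof}
{\em The family.}
Fix a non-empty finite set of places $S$ that contains the bad places of $E$
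and is such that the ring of $S$-integers $\cO$ is principal. Implied
constants depend on $E$ and $S$ only. We identify effective divisors prime to
$S$ with ideals of $\cO$. Write $\chi_\gamma$ for the character of
$K(\sqrt\gamma)$, regarded as a function on effective divisors that vanishes
on those meeting its conductor.

The product $(\,,)_S$ of the Hilbert symbols at $v\in S$ is a perfect pairing
on the group $\Sigma=\prod_{v\in S}K_v^*/K_v^{*2}$, which has order $4^{|S|}$.
The group $U=\cO^*/\cO^{*2}$ has order $2^{|S|}$. It embeds in $\Sigma$
because $\cO$ is principal, and it is isotropic by reciprocity. So it is its
own annihilator. For large even $n$ put
$$
  \cD_n=\{D\subset\cO:\ \deg D=n,\ \chi_\varepsilon(D)=1
  \text{ for all }\varepsilon\in U\}.
$$
Since $\chi_\varepsilon((d))=(\varepsilon,d)_S$, each $D\in\cD_n$ has a
generator $d$ that is a square at all $v\in S$, and $d$ is unique up to
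squares. Set $\chi_D=\chi_d$. By \eqref{prod}, twisting by $\chi_D$ preserves
the root number of $E$. By reciprocity,
\begin{equation}\label{rec}
  \chi_D((\gamma))=\chi_\gamma(D)\qquad
  \text{for $\gamma\in\cO$ prime to $D$.}
\end{equation}
The $L$-functions of the $\chi_\varepsilon$ are polynomials, except for the
characters $1$ and $(-1)^{\deg}$, so $|\cD_n|\asymp q^n$. The proportion of
$D\in\cD_n$ divisible by a given place $P$ is $O(q^{-\deg P})$.

\smallskip
{\em Constant curves.}
Suppose that some twist of $E$ is constant. Then all twists have root number
$+1$, and we may assume that $E$ itself is constant. For ramified $\chi$ we
have $L(E_\chi/K,1)=|L(\chi,z_0/\sqrt q)|^2$, where
$L(\chi,u)=\sum_{A\ge0}\chi(A)u^{\deg A}$ and $z_0$ is a fixed number of
absolute value 1.

Let $D$ run over the {\em places\/} in $\cD_n$. Then
$L(\chi_D,z/\sqrt q)=\sum B_jz^j$ has degree $2m=n+2g-2$, and $B_{2m-j}=B_j$.
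So for $|z|=1$,
$$
  \Lambda_D(z):=z^{-m}L(\chi_D,z/\sqrt q)
  =2\re\sideset{}{'}\sum_{0\le j\le m}B_jz^{j-m},
$$
where the dash means that the last term is halved. Let $\deg A\le m$. By
\eqref{rec} and Weil's bound for character sums over places, the average of
$\chi_D(A)$ is 1 if $A$ is even outside $S$, and is $O(nq^{-n/2})$ otherwise.
Hence the average of $B_j$ is $G_j+O(nq^{(j-n)/2})$, where
$$
  G(z)=\sum_jG_jz^j=Z_K(z^2/q)\prod_{v\in S}\bigl(1+(z/\sqrt q)^{\deg v}\bigr)
$$
and $Z_K$ is the zeta function of $K$. The function $G$ has no zeros on the
unit circle, and its only poles in $|z|<\sqrt q$ are simple ones at $\pm1$. So
$G_j=c_++(-1)^jc_-$ up to an exponentially small error, with $c_\pm$ real and
non-zero.

If $z_0=\pm1$, the average of $\Lambda_D(z_0)$ is $2c_\pm(\pm1)^mm+O(1)$. If
$z_0\ne\pm1$, apply the identity
$$
  \sideset{}{'}\sum_{0\le j\le m}z^{j-m}=\frac{z^{-m}}{1-z}-\frac{1+z}{2(1-z)}
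$$
with $z=\pm z_0$. Its last term is purely imaginary, so the average is
$2\re(z_0^{-m}G(z_0))+o(1)$. As $m$ runs through all large integers, neither
expression tends to 0. Thus $\Lambda_D(z_0)\ne0$ for infinitely many $D$.

\smallskip
{\em The explicit formula.}
From now on no twist of $E$ is constant. Write
$L(E_\chi/K,s)=\prod_{i=1}^N(1-\omega_iq^{1-s})$ with $|\omega_i|=1$, and put
$p_k(\chi)=\sum_i\omega_i^k$. For $P\notin S$ let $a(P^j)\in[-2,2]$ be the
normalised trace of the $j$th power of Frobenius on $E$. The Euler product
gives
\begin{equation}\label{expl}
  p_k(\chi)=-\frac k{q^{k/2}}\sum_{\deg P=k}a(P)\chi(P)
  -\frac{k/2}{q^{k/2}}\sum_{\deg P=k/2}a(P^2)\chi(P)^2+O(q^{-k/6}),
\end{equation}
with the sums taken over $P\notin S$. Let $r_D$ be the order of vanishing at
$s=1$ for $\chi=\chi_D$, where now $D$ runs over all of $\cD_n$. Then
$N\le2n+O(1)$. Put $m=3n/2$. The Fej\'er kernel is non-negative, and takes the
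value $m$ at 1, so
\begin{equation}\label{fejer}
  r_D\le\frac Nm+\frac2m\sum_{k=1}^{m}\Bigl(1-\frac km\Bigr)p_k(\chi_D).
\end{equation}
We average this over $\cD_n$. In \eqref{expl}, the places $P\mid D$ contribute
$O(q^{-k/2})$ on average, so they may be ignored.

Since $-a(P^2)=2-a(P)^2$, the second term of \eqref{expl} has average
$2-t_h+O(q^{-h/2})$ for $k=2h$. Here, by the trace formula and (A), $t_h$ is
the trace of the $h$th power of normalised Frobenius on the geometric
invariants of $\End V_2E$. Its eigenvalues have absolute value 1 and include
1, so the mean value of $t_h$ is at least 1. These terms therefore contribute
at most $\frac12+o(1)$ to \eqref{fejer}.

We claim that the first term of \eqref{expl} has average $O(kq^{k/2-n})$.
Granting this, the average of $r_D$ is at most $\frac43+\frac12+o(1)$, which
is less than 2. So $r_D\le1$ for a positive proportion of $D\in\cD_n$. Any one
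character comes from $O(q^{n/2})$ of these $D$, and the proposition follows.

\smallskip
{\em Proof of the claim.}
By \eqref{rec}, the average in question is bounded by a constant times
\begin{equation}\label{claim}
  kq^{-k/2-n}\,\Bigl|\sum_\pi a(P)\,c_n(\chi_\pi)\Bigr|.
\end{equation}
Here $\pi$ runs over the prime elements of $\cO$ of degree $k$ modulo
$\cO^{*2}$, we write $P=(\pi)$, and $c_n(\chi_\pi)$ is the coefficient of
$u^n$ in $L(\chi_\pi,u)\prod_{v\in S}(1-\chi_\pi(v)u^{\deg v})$. It suffices
to treat the $\pi$ with a given image $\sigma\in\Sigma$. For these, the
product over $S$ is a fixed polynomial $\sum e_iu^i$, and
$L(\chi_\pi,u)=\sum b_ju^j$ has a fixed degree $M=k+O(1)$. The functional
equation of a quadratic character reads $b_j=q^{j-M/2}b_{M-j}$, so
$$
  c_n(\chi_\pi)=\sum_ie_i\,q^{n-i-M/2}\sum_{\deg A=M-n+i}\chi_\pi(A).
$$
There are $O(q^{k-n})$ effective divisors $A$ here, and all have degree less
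than $k$. Let $(\gamma)$ be the part of $A$ outside $S$. By reciprocity,
$\chi_\pi(A)$ is $\chi_\gamma(P)$ times a factor $0$ or $\pm1$ that depends
only on $\sigma$ and $A$. Moreover, $P$ has a generator with image $\sigma$ if
and only if $\chi_\varepsilon(P)=(\varepsilon,\sigma)_S$ for all
$\varepsilon\in U$, and this generator is then unique modulo $\cO^{*2}$. Hence
$$
  \Bigl|\sum_{\pi\mapsto\sigma}a(P)\chi_\pi(A)\Bigr|\le
  \max_{\varepsilon\in U}\Bigl|\sum_{\deg P=k}a(P)
  \chi_{\varepsilon\gamma}(P)\Bigr|\ll q^{k/2}.
$$
The last bound comes from \eqref{expl}: the twist by $\varepsilon\gamma$ is
non-constant and its $L$-function has degree $O(k)$, so
$p_k(\chi_{\varepsilon\gamma})=O(k)$. Altogether, \eqref{claim} is
$$
  \ll kq^{-k/2-n}\cdot q^{n-k/2}\cdot q^{k-n}\cdot q^{k/2}=kq^{k/2-n}.\qedhere
$$
\end{proof}

Over larger fields there is no sign to get in the way.

\begin{proposition}\label{large}
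Let $K$ be an infinite finitely generated field of characteristic not 2 which
is not a global field. Then every elliptic curve $E/K$ has infinitely many
quadratic twists of rank $0$.
\end{proposition}

\begin{proof}
Write $K$ as a finite separable extension of $k(t)$, with $k$ infinite and
finitely generated, hence Hilbertian. It is enough to show that the Weil
restriction $A$ of $E$ to $k(t)$ has infinitely many twists of rank 0. Twist
$A$ first by $(t-c_1)(t-c_2)$, for two points $c_1\ne c_2$ in $k$ of good
reduction. The sheaf $V_2A$ is geometrically semisimple \cite{DelW}, and now
each of its constituents is ramified at two finite points.

As $s$ varies in a suitable dense open subset $W$ of the affine line over $k$,
the spaces
$$
  H_s=H^1(\P^1_{\bar k},\,j_*V_2A_{s-t})
$$
form a lisse sheaf, the middle convolution of $V_2A$ with the quadratic Kummer
sheaf. Here $j_*$ denotes extension from the locus of good reduction. Middle
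convolution takes an irreducible sheaf ramified at two finite points to a
non-constant irreducible sheaf (\cite{Kat} \S2.8, \S3.3). So $\pi_1(W)$ has no
invariants on $H_s$. By Hilbert's irreducibility theorem for $\ell$-adic
representations (\cite{Ser} \S10.6), there are infinitely many $s\in W(k)$ for
which the absolute Galois group of $k$ has the same image as $\pi_1(W)$.

The twist $A_{s-t}$ has no constant part, so its group of $\bar k(t)$-points
is finitely generated by the Lang--N\'eron theorem. Hence the Kummer map
embeds $A_{s-t}(k(t))\otimes\Q_2$ in the Galois invariants of $H_s$, and for
these $s$ the rank is 0.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evil}]
The equivalence of (4) and (5) is in Classification \ref{class}. A lawful
curve has constant $j$-invariant, so (A) and (B) give
\begin{equation}\label{parity}
  (-1)^{\rk E/F}=w(E/F)=w(E/K)^{[F:K]}.
\end{equation}
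This proves $(4)\Rightarrow(3)$. The identity
$\rk E/K(\sqrt d)=\rk E/K+\rk E_d/K$, for non-square $d$, gives
$(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is clear. Assume (2). By
Proposition~\ref{large}, $K$ is a global field. If some twist had root number
$+1$, then Proposition \ref{nonvan} would give infinitely many twists with
$L(E_\chi/K,1)\ne0$, and these have rank 0 by (B). So (4) holds.

For the last assertion, let $K$ have constant field $\F_q$ with
$q\equiv3\bmod4$. Choose a place of large odd degree and, by Riemann--Roch, a
function $t$ whose divisor of zeros is that place. Then $K/\F_q(t)$ has odd
degree. The curve $y^2=x^3+(t^2+1)x$ satisfies (5) over $\F_q(t)$, so it
satisfies (3) over $\F_q(t)$ and therefore over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
Formula \eqref{parity} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$
follows by considering quadratic extensions. If (3) fails, some twist has root
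number $-1$. By Proposition \ref{nonvan} there is then a twist whose
$L$-function has a simple zero at $s=1$. It has rank 1 by (C), so (2) fails.
\end{proof}

\subsubsection*{Other constant fields}

A lawful evil curve turns good as soon as $\sqrt{-1}$ is adjoined. We finish
with examples that survive every algebraic extension of the constants. They
rest on the fact that an $L$-function of odd degree must vanish at
$q^{-s}=1/q$ or $-1/q$. The same principle underlies Swinnerton-Dyer's remark
that K3 surfaces over $\bar\F_p$ should have even Picard number (see
\cite{Art}).

\begin{theorem}
Let $p$ be an odd prime, and let $K$ be the function field of a curve over
$k$, where $k$ is $\bar\F_p$ or a finite subfield of it. Take $t\in K$ of odd
degree with simple zeros, and let $J$ be the Jacobian of
$$
  y^2=x^p+tx+t.
$$
If $k=\bar\F_p$, every quadratic twist of $J$ has positive rank. If $k$ is
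finite, the same is true of $J\times J_c$, where $c\in k$ is a non-square.
\end{theorem}

\noindent
We saw in the proof of Theorem \ref{evil} that such a function $t$ exists. So
{\em every\/} global function field of odd characteristic $p$ has an abelian
variety of dimension $p-1$ with all quadratic twists of positive rank.

\begin{proof}
Any $d\in K^*$ is defined over a finite constant field. So it suffices to take
$k=\F_q$ and to show that $J_d$ or $J_{cd}$ has positive rank. After
translating and rescaling $x$ and rescaling $y$ over a finite separable
extension, the curve becomes $y^2=x^p-x$. Thus (B) applies, and it is enough
to prove that $L(J_d/K,s)$ is a polynomial of odd degree in $q^{-s}$.

Let $V=V_2J_d$. Each inertia group $I$ acts on the symplectic space $V$
through a finite quotient, so $V^I$ is non-degenerate and has even dimension.
Therefore the tame part of every conductor exponent is even. The Swan
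conductors are those of $J_d[2]=J[2]$, and so those of the permutation
representation on the roots of $x^p+tx+t$.

The cover $t=-x^p/(x+1)$ of the $t$-line has $dt/dx=x^p/(x+1)^2$. It is tame
above $\infty$ and unramified outside $\{0,\infty\}$. Above 0 it is totally
ramified with different exponent $p$, so the Swan conductor there is
$p-(p-1)=1$. Hence the Swan conductor of $V$ is 1 at the zeros of $t$ and 0
elsewhere, and the conductor of $V$ has odd degree.

At a zero of $t$, wild inertia permutes the roots cyclically. So it has no
invariants on $J[2]$, nor on $V$, and the $L$-function is a polynomial. By the
Grothendieck--Ogg--Shafarevich formula its degree is $(2g-2)\dim V$ plus the
degree of the conductor, which is odd.
\end{proof}

For $p=3$ the Jacobian is an elliptic curve. Thus for every non-zero
$d\in\bar\F_3(t)$, the equation
$$
  d\,y^2=x^3+tx+t
$$
has infinitely many solutions in $\bar\F_3(t)$.

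\end{document}
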